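\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title[Bundles associated to Frobenius direct images]{Vector bundles
associated to Frobenius direct images and their Harder--Narasimhan
filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p$ whose cotangent
bundle is strongly semistable of positive slope. Let $F$ be an iterate of the
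Frobenius morphism and $W$ a strongly semistable bundle. We determine the
Harder--Narasimhan filtration of every bundle obtained from $F_*W$ through a
homogeneous representation of the general linear group. It comes from a
filtration of the representation which depends on $X$ and $W$ only through the
dimension and the rank. When the degree of the representation is prime to $p$,
we give a closed formula for the ranks and the slopes. Examples show that the
hypotheses on $W$ and on the slope are needed.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$, a bundle associated to a semistable vector bundle by a
representation need not be semistable \cite{gieseker}. Semistability does
survive if the representation has low height \cite{imp}, and for the other
representations there are upper bounds on the instability \cite{langer}. These
results do not say what the Harder--Narasimhan filtration is.

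The basic examples of this failure are the Frobenius direct images. On a curve
of genus at least two, $F_*W$ is semistable when $W$ is \cite{mp}, and stable
when $W$ is \cite{sun}; see \cite{lp} for line bundles and \cite{sun},
\cite{ks} for higher dimension. Through the projection formula, these theorems
also govern the tensor powers of $F_*W$ and their direct summands. They do not
reach general representations, for instance the exterior and symmetric powers
of degree at least $p$. To our knowledge, the problem of finding the
Harder--Narasimhan filtration for a general representation was unsolved even
for a line bundle on a curve, although we do not know of a place where it is
formally posed. We solve it here.

Fix $q=p^n$ with $n\ge1$, and write $[q]=1+z+\cdots+z^{q-1}$. Given $d,r\ge1$,
put $N=rq^d$. Let $\lambda(z)\in\GL_N$ be the diagonal matrix whose entries are
the monomials $z^{m_1+\cdots+m_d}$ with $0\le m_i<q$, each multi--index
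occurring $r$ times. A representation $\rho:\GL_N\longrightarrow\GL(V)$ has
\emph{degree} $c$ if the scalars act through their $c$--th power. We set
$\chi_\rho(z)=\operatorname{Tr}\rho(\lambda(z))$.

\begin{thm}\label{main}
Let $X$ be a polarized smooth projective variety of dimension $d$ over an
algebraically closed field of characteristic $p$, let $F:X\longrightarrow X'$
be the $n$--th iterate of the relative Frobenius morphism, and let $W$ be a
vector bundle of rank $r$ on $X$. Assume that $\Omega_X$ and $W$ are strongly
semistable and that $\mu(\Omega_X)>0$. Let $\rho:\GL_N\longrightarrow\GL(V)$ be
a representation of degree $c$.

\emph{(i)} The Harder--Narasimhan filtration of $\rho(F_*W)$ is induced by a
filtration of $V$ which depends only on $q$, $d$, $r$ and $\rho$.

\emph{(ii)} Assume that $p\nmid c$. Then
\[
\frac{\chi_\rho(z)}{[q]^d}=\sum_j b_jz^j
\]
is a Laurent polynomial with non--negative integer coefficients. The
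Harder--Narasimhan factors of $\rho(F_*W)$ correspond to the $j$ with
$b_j\ne0$. The factor of index $j$ has rank $q^db_j$ and slope
\[
\frac1q\left(\Big(j+\frac{d(q-1)}2\Big)\mu(\Omega_X)+c\,\mu(W)\right).
\]

\emph{(iii)} Assume that $X$ is a curve and $W$ a line bundle. Then the
filtration in \emph{(i)} has a refinement, again independent of $X$ and $W$,
whose successive quotients induce stable bundles. If $q=p$, the ranks and
slopes of these bundles are given by the Jordan blocks of one graded nilpotent
operator on $V$, and each rank is $1$, $p-1$ or $p$.

\emph{(iv)} Statements \emph{(i)} and \emph{(ii)} become false if $W$ is only
assumed to be stable, and also if the condition $\mu(\Omega_X)>0$ is omitted.
\end{thm}

The word ``induced'' refers to a reduction of the structure group of $F_*W$ to
a non--reduced group scheme $G$, described in Section \ref{group}. Theorem
\ref{hn} identifies the filtration in (i). Part (ii) is proved in Section
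\ref{formula}, part (iii) in Section \ref{curves}, and the counterexamples for
(iv) are in Section \ref{counter}. When $p\mid c$, our answer is a finite
problem of linear algebra rather than a formula. In that case no formula in
terms of the character of $\rho$ exists (Remark \ref{nocharacter}).

The idea of bounding a subsheaf by filtering its Frobenius pull--back, and of
using the canonical connection to constrain the graded pieces, is that of
\cite{jrxy}, \cite{joshi} and \cite{sun}. Automorphism group schemes of
truncated polynomial rings are also familiar objects, see \cite{st}; their
representations were studied by M.~Severitt in his Bielefeld thesis. The main
new step is Proposition \ref{key}. It shows that the upper bound so obtained is
attained on every $X$ and for every representation.

\section{Preliminaries}

\subsection{Notation and terminology}\label{notation}
The ground field $k$ is algebraically closed of characteristic $p>0$. The
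variety $X$ is smooth, connected and projective of dimension $d\ge1$, and slopes
refer to a fixed ample divisor. We give $X'$ the polarization obtained by base
change, so that $\mu(F^*\EE)=q\,\mu(\EE)$. Semistability means slope
semistability. A bundle is \emph{strongly semistable} if all its Frobenius
pull--backs are semistable. Representations are finite dimensional, and for
group schemes and contracted products we follow \cite{jantzen}.

For $m=(m_1,\ldots,m_d)$ we write $|m|=m_1+\cdots+m_d$. If
$V=\bigoplus_{j\in\mathbb Z}V_j$ is graded, we put
$V^{\ge j}=\bigoplus_{i\ge j}V_i$ and $V^{>j}=V^{\ge j+1}$.

\subsection{Strongly semistable bundles}
We use the following theorem of Ramanan and Ramanathan.

\begin{thm}[{\cite[Theorem 3.23]{rr}}]\label{rr}
On a polarized smooth projective variety, a tensor product of strongly
semistable vector bundles is strongly semistable.
\end{thm}

From here until Section \ref{counter}, the pair $(X,W)$ satisfies the hypotheses
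of Theorem \ref{main}. Let $P^0\longrightarrow X$ be the
$\GL_d\times\GL_r$--torsor of frames of $(\Omega_X,W)$.

\begin{lem}\label{levi}
Let $V\ne0$ be a representation of $\GL_d\times\GL_r$ on which a pair of scalars
$(z,y)$ acts by $z^jy^c$. Then the associated bundle $P^0(V)$ is semistable of
slope $j\mu(\Omega_X)+c\mu(W)$.
\end{lem}

\begin{proof}
A character of $\GL_d\times\GL_r$ is determined by its restriction to the
centre. Applied to the determinant, this gives the stated slope for $V$ and for
each of its non--zero subquotients. An extension of semistable bundles of equal
slope is semistable, so we may take $V$ simple. Up to a character, $V$ is then a
subquotient of some $(k^d)^{\otimes a}\otimes(k^r)^{\otimes b}$. The bundle
$\Omega_X^{\otimes a}\otimes W^{\otimes b}$ is semistable by Theorem \ref{rr}.
Semistability passes to subbundles and quotient bundles of the same slope, and
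the lemma follows.
\end{proof}

\subsection{The structure group scheme of a Frobenius direct image}\label{group}
Put
\[
A=k[t_1,\ldots,t_d]/(t_1^q,\ldots,t_d^q),\qquad \mm=(t_1,\ldots,t_d),\qquad
M=A^{\oplus r}.
\]
We identify $\GL(M)$ with $\GL_N$ by means of the monomial basis.

\begin{dfn}
The group scheme $G\subset\GL(M)$ is the normalizer of the subalgebra
$A\subset\operatorname{End}_k(M)$. For a $k$--algebra $R$ and $g\in G(R)$, we let
$a_g$ be the automorphism of $A\otimes R$ with respect to which $g$ is
semilinear.
\end{dfn}

We need four subgroup schemes of $G$.
\begin{itemize}
\item The group $G^-\cong\alpha_q^d$ consists of the translations
$\tau_s:f(t)\mapsto f(t-s)$, where $s\in R^d$ and $s_i^q=0$.
\item The group $G^+$ consists of the $g$ such that $a_g$ preserves
$\mm\otimes R$.
\item The group $G^0=\GL_d\times\GL_r$ acts by linear substitutions of the
$t_i$ and by constant matrices. It normalizes $G^-$.
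\item The group $U$ is the kernel of the retraction
\[
G^+\longrightarrow\GL(\mm/\mm^2)\times\GL(M/\mm M)=G^0 .
\]
\end{itemize}
Every element of $\mm\otimes R$ has vanishing $q$--th power. A point of $U$ is
therefore given by arbitrary elements of $t_i+\mm^2\otimes R$ and of
$e_l+\mm M\otimes R$, where $(e_l)$ is the basis of $M$ over $A$. Hence $U$ is an
affine space and $G^+=G^0\ltimes U$ is smooth.

For $g\in G(R)$, the quotient of $A\otimes R$ by $a_g(\mm\otimes R)$ is $R$. So
this ideal is $(t_1-s_1,\ldots,t_d-s_d)$ for a unique $s\in\alpha_q^d(R)$, and
$\tau_s^{-1}g\in G^+(R)$. Thus multiplication is an isomorphism of schemes
\begin{equation}\label{factor}
G^-\times G^0\times U\stackrel{\sim}{\longrightarrow}G .
\end{equation}

The matrix $\lambda(z)$ is the central element $t_i\mapsto zt_i$ of $G^0$. It
grades every representation $V$ of $G$: the summand $V_j$ is the one on which
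$\lambda(z)$ acts by $z^j$. A direct computation gives
\begin{equation}\label{conj}
\lambda(z)\tau_s\lambda(z)^{-1}=\tau_{s/z}.
\end{equation}
Consequently, if we write the action of $G^-$ on $V$ as
\[
\tau_s=\sum_{0\le m_i<q}s^mD_m ,
\]
the operator $D_m$ has degree $-|m|$. Conjugation by $\lambda(z)$ multiplies each
coordinate of $U$ by a positive power of $z$. So
$u_z=\lambda(z)u\lambda(z)^{-1}$ extends to a morphism
$\mathbb A^1\times U\longrightarrow U$ with $u_0=1$. On $V$ we get
\begin{equation}\label{expand}
u_z=1+\sum_{i\ge1}z^iu^{(i)},\qquad u^{(i)}\text{ homogeneous of degree }i.
\end{equation}
In particular $G^+$ preserves each $V^{\ge j}$ and acts on $V^{\ge j}/V^{>j}$
through $G^0$.

For a scheme $S$ over $X'$, let $P(S)$ be the set of isomorphisms
$M\otimes\OO_S\longrightarrow(F_*W)_S$ which conjugate the algebra
$A\otimes\OO_S$ onto $(F_*\OO_X)_S$. On an open subset of $X$ with \'etale
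coordinates $x_i$, the elements $t_i=1\otimes x_i-x_i\otimes1$ identify
$F^*F_*\OO_X$ with $A\otimes\OO_X$. If $W$ is trivial on this subset, we obtain a
section of $F^*P$ over it. As $F$ is faithfully flat, $P\longrightarrow X'$ is a
$G$--torsor. It is a reduction of the frame bundle of $F_*W$.

We write $P(V)=P\times^GV$; the functor $V\mapsto P(V)$ is exact. When $V$ is the
restriction of a representation $\rho$ of $\GL_N$, we have $P(V)=\rho(F_*W)$.
Since $G$ contains the scalars, it makes sense to say that a representation of
$G$ has degree $c$.

\section{The Harder--Narasimhan filtration of an associated bundle}

\subsection{Graded modules}
By a \emph{graded module} we mean a $\mathbb Z$--graded representation of $G^-$ in
which each $D_m$ has degree $-|m|$. Submodules are always graded. The
\emph{weight} of a graded module $E\neq0$ is
\[
w(E)=\frac{\sum_j j\dim E_j}{\dim E}.
\]
We call $E$ \emph{semistable} (respectively, \emph{stable}) if $w(E')\le w(E)$
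(respectively, $w(E')<w(E)$) for each submodule $0\ne E'\subsetneq E$.

The numerator and the denominator of $w$ are additive in exact sequences. By
the usual argument, every graded module has a unique Harder--Narasimhan
filtration: its factors are semistable, with strictly decreasing weights from
$w_{\max}$ to $w_{\min}$. Non--zero submodules have weight at most $w_{\max}$,
and non--zero quotients have weight at least $w_{\min}$.

This filtration is defined without reference to $U$. The next result shows that
$U$ preserves it nonetheless.

\begin{prp}\label{key}
Let $V$ be a representation of $G$, and let $0\ne E\subsetneq V$ be a subspace
invariant under $G^-$ and $G^0$. If $w_{\min}(E)\ge w_{\max}(V/E)$, then $E$ is
invariant under $G$.
\end{prp}

\begin{proof}
For a point $u$ of $U$, let $\Phi_i(u):E\longrightarrow V/E$ be induced by the
operator $u^{(i)}$ of \eqref{expand}. Each $\Phi_i$ is a morphism
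$U\longrightarrow\operatorname{Hom}_k(E,V/E)$. By \eqref{factor}, it suffices to
show that all the $\Phi_i$ vanish. Suppose that they do not, and let $e\ge1$ be
the least index with $\Phi_e\ne0$. Since $U$ is reduced, there is $u\in U(k)$
with $\Phi_e(u)\ne0$.

\emph{Claim:} The map $\Phi_e(u)$ commutes with $G^-$.

Let $R=k[s_1,\ldots,s_d]/(s_1^q,\ldots,s_d^q)$. Using \eqref{factor} over $R[z]$,
write
\[
u\,\tau_{zs}=\tau_{s'}\,l\,u',\qquad l\in G^0(R[z]),\quad u'\in U(R[z]).
\]
Setting $z=0$ gives $s'\equiv0$, $l\equiv1$ and $u'\equiv u$ modulo $z$. So
$s'=zs''$ with $s''\in\alpha_q^d(R[z])$. We conjugate by $\lambda(z)$ and use
\eqref{conj} to find
\begin{equation}\label{commute}
u_z\,\tau_s=\tau_{s''}\,l\,u'_z .
\end{equation}
This holds over $R[z,z^{-1}]$, hence over its subring $R[z]$, where both sides
are defined. Setting $z=0$ in \eqref{commute} gives $s''\equiv s$ modulo $z$.

Now restrict \eqref{commute} to $E$ and project to $V/E$. As $E$ is invariant
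under $G^-$ and $G^0$, we obtain
\[
\sum_{i\ge e}z^i\,\Phi_i(u)\,\tau_s=\tau_{s''}\,l\sum_{i\ge e}z^i\,\Phi_i(u').
\]
The coefficients of $z^e$ give $\Phi_e(u)\tau_s=\tau_s\Phi_e(u)$, which is the
Claim.

The image $I$ of $\Phi_e(u)$ is therefore a non--zero submodule of $V/E$. It is
also a quotient of $E$ with its degrees raised by $e$. Hence
\[
w_{\max}(V/E)\ge w(I)\ge w_{\min}(E)+e,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Subsheaves of $P(V)$}\label{subsheaves}
Let $\mathcal J$ be the kernel of $F^*F_*\OO_X\longrightarrow\OO_X$. The sections
of $F^*P$ which carry $\mm$ onto $\mathcal J$ form a $G^+$--torsor
$P^+\subset F^*P$. We have $\mathcal J/\mathcal J^2=\Omega_{X/X'}=\Omega_X$, and
the quotient of $F^*F_*W$ by $\mathcal J$ is $W$. Hence $P^+/U=P^0$.

Let $V$ be a representation of $G$ of degree $c$. The bundle $F^*P(V)=P^+(V)$ is
filtered by the subbundles $\Fil^j=P^+(V^{\ge j})$, with quotients
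$\gr^j=P^0(V_j)$. For $V=M$ and $q=p$, this is the canonical filtration of
\cite{jrxy} and \cite{sun}. For a coherent subsheaf $\EE\subset P(V)$, put
\[
\EE^j=F^*\EE\cap\Fil^j,\qquad \EE_j=\EE^j/\EE^{j+1}\subset\gr^j .
\]

\begin{lem}\label{initial}
If $\EE\ne0$, there is a submodule $E\subset V$ with $\dim E_j=\rk\EE_j$ for
all $j$. It is given by the fibres of the $\EE_j$ at a general point, and
\[
q\,\mu(\EE)\le w(E)\,\mu(\Omega_X)+c\,\mu(W).
\]
Equality holds only if every non--zero $\EE_j$ has the same slope as $\gr^j$.
\end{lem}

\begin{proof}
Choose $x\in X(k)$ near which every $\EE_j$ is a subbundle of $\gr^j$, and
choose $\xi\in P(k)$ above $x'=F(x)$. Then $\xi$ identifies the fibre of $P(V)$
at $x'$ with $V$, and the scheme $T=F^{-1}(x')$ with $\operatorname{Spec}R$, where
$R=k[s_1,\ldots,s_d]/(s_1^q,\ldots,s_d^q)$ is a copy of $A$. Thus
$F^*P(V)|_T=V\otimes R$.

The restriction to $T$ of $F^*F_*\OO_X\longrightarrow\OO_X$ is the map
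$A\otimes R\longrightarrow R$ which sends $t_i$ to $s_i$. Its kernel is generated
by the $t_i-s_i$, so $\xi\tau_s$ is a section of $P^+$ over $T$. Therefore
\begin{equation}\label{fil}
\Fil^j|_T=\tau_s(V^{\ge j}\otimes R).
\end{equation}

Let $\widetilde E\subset V$ be the image of the fibre of $\EE$ at $x'$. Every
local section of $F^*\EE$ restricts on $T$ to an element of
$\widetilde E\otimes R$. By the choice of $x$, the fibre $E_j\subset V_j$ of
$\EE_j$ at $x$ is the image of $\widetilde E\cap V^{\ge j}$.

Take $v\in E_j$, and lift it to a local section $\sigma$ of $\EE^j$. By
\eqref{fil},
\[
\sigma|_T=\tau_s\Big(\sum_b s^bv_b\Big),\qquad v_b\in V^{\ge j},\quad
v_0\equiv v \pmod{V^{>j}}.
\]
The coefficient of $s^m$ in $\sigma|_T$ is $\sum_{a+b=m}D_av_b$. It lies in
$\widetilde E\cap V^{\ge j-|m|}$, and it is congruent to $D_mv$ modulo
$V^{>j-|m|}$. Hence $D_mv\in E_{j-|m|}$, and $E=\bigoplus E_j$ is a submodule.

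Finally, Lemma \ref{levi} gives
$\deg\EE_j\le\rk\EE_j\cdot(j\mu(\Omega_X)+c\mu(W))$. Summing over $j$ yields the
inequality and the statement on equality.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{hn}
Let $V$ be a representation of $G$ of degree $c$, and let
\[
0=V^{(0)}\subset V^{(1)}\subset\cdots\subset V^{(h)}=V
\]
be its Harder--Narasimhan filtration as a graded module, with factors of
weights $w_1>\cdots>w_h$.

(1) Each $V^{(i)}$ is invariant under $G$.

(2) The subbundles $P(V^{(i)})$ form the Harder--Narasimhan filtration of
$P(V)$. The $i$--th factor has slope $(w_i\,\mu(\Omega_X)+c\,\mu(W))/q$.
\end{thm}

\begin{proof}
(1): An element of $G^0(k)$ preserves the grading and normalizes $G^-$. So it
permutes the submodules of $V$, preserving dimensions and weights. By
uniqueness it fixes each $V^{(i)}$. As $G^0$ is reduced, $V^{(i)}$ is invariant
under $G^0$. For $0<i<h$ we have
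\[
w_{\min}(V^{(i)})=w_i>w_{i+1}=w_{\max}(V/V^{(i)}),
\]
and Proposition \ref{key} applies.

(2): Let $Q=V^{(i)}/V^{(i-1)}$. The filtration $\Fil^\bullet$ of $F^*P(Q)$ and
Lemma \ref{levi} give $q\,\mu(P(Q))=w_i\,\mu(\Omega_X)+c\,\mu(W)$. Every
non--zero submodule of $Q$ has weight at most $w_i$, and $\mu(\Omega_X)>0$. By
Lemma \ref{initial}, the bundle $P(Q)$ is semistable. The slopes decrease
strictly because the $w_i$ do.
\end{proof}

The graded module $V$ depends only on $q$, $d$, $r$ and $\rho$, so this proves
Theorem \ref{main}(i). It also shows that \emph{a simple representation of $G$
is semistable as a graded module, and gives a semistable bundle}.

\section{Explicit polygons, stable factors and counterexamples}

\subsection{Representations of degree prime to $p$}\label{formula}
We regard $A$ as a graded module, with $G^-$ acting by translations. Let
$A\langle j\rangle$ be the same module with its degrees raised by $j$.

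\begin{lem}\label{free}
Let $V$ be a representation of $G$ of degree $c$, with $p\nmid c$. As a graded
module, $V$ is a direct sum of modules $A\langle j\rangle$.
\end{lem}

\begin{proof}
The module $A$ is the regular representation of $G^-$, so it is injective
\cite[I.3]{jantzen}. The degree zero component of a $G^-$--linear splitting of a
graded extension is again a splitting. By induction on the length, we may
therefore assume that $V$ is simple.

Let $j$ be the lowest degree occurring in $V$. The projection
$\pi:V\longrightarrow V/V^{>j}=V_j$ is $G^+$--equivariant. With $R$ as in the
proof of Lemma \ref{initial}, define
\[
\iota:V\longrightarrow V_j\otimes R,\qquad \iota(v)=\pi(\tau_s^{-1}v).
\]
This is a map of graded modules, and its target is a sum of copies of
$A\langle j\rangle$. By \eqref{factor}, its kernel consists of the $v$ such that
$\pi(g^{-1}v)=0$ for all points $g$ of $G$. The kernel is thus a proper
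subrepresentation, hence zero.

For a unit $f\in A$, let $m_f\in G(k)$ be multiplication by $f$. We have
$\tau_s^{-1}m_f=m_{f(t+s)}\tau_s^{-1}$. The element $m_{f(t+s)}$ lies in
$G^+(R)$, and its image in $G^0(R)$ is the scalar $f(s)$. It follows that
\[
\iota(m_fv)=f(s)^c\,\iota(v).
\]
As $p\nmid c$, every unit of $A$ is a $c$--th power, and the units span $A$. So
$\iota(V)$ is an $R$--submodule of $V_j\otimes R$. It maps onto $V_j$ when we set
$s=0$. By Nakayama's lemma, $\iota$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The representation $M$ of $G$ is simple. Indeed, a non--zero subrepresentation
contains a non--zero vector fixed by the unipotent group $G^-$, that is, a
constant vector. It then contains all of $M$, by the action of $\GL_r$ and of
the units of $A$. By Theorem \ref{hn}(1), the graded module $M$ is semistable.
Hence $A\langle j\rangle$ is semistable, of weight $j+d(q-1)/2$.

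By Lemma \ref{free}, $V\cong\bigoplus_jA\langle j\rangle^{\oplus b_j}$ for some
integers $b_j\ge0$. Taking the trace of $\lambda(z)$ gives
$\chi_\rho(z)=[q]^d\sum_jb_jz^j$. The Harder--Narasimhan factors of the graded
module $V$ are the non--zero $A\langle j\rangle^{\oplus b_j}$, and we conclude by
Theorem \ref{hn}(2).
\end{proof}

\begin{ex}\label{catalan}
Let $X$ be a curve of genus $g\ge2$ and $L$ a line bundle. Consider
$\bigwedge^mF_*L$, where $0<m<q$ and $p\nmid m$. Here
$\chi_\rho(z)=z^{m(m-1)/2}\binom qm_z$, with the Gaussian binomial coefficient.
The ranks of the Harder--Narasimhan factors are therefore $q$ times the
non--zero coefficients of the rational Catalan polynomial
\[
\frac1{[q]}\binom qm_z .
\]
This polynomial has degree $(m-1)(q-m-1)$ and constant term $1$, so
\[
\mu_{\max}-\mu_{\min}=\frac{(m-1)(q-m-1)(2g-2)}q .
\]
For instance, if $q=8$ and $m=3$, the polynomial is
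$1+z^2+z^3+z^4+z^5+z^6+z^8$, and there are seven factors, each of rank $8$.
\end{ex}

\subsection{Stable factors on curves}\label{curves}
In this section $d=r=1$. Thus $X$ is a curve of genus at least two, $W=L$ is a
line bundle, and $G^0$ is the torus generated by $\lambda$ and the scalars. In a
representation of degree $c$, every graded subspace is invariant under $G^0$.

\begin{prp}\label{jh}
Let $V$ be a representation of $G$ of degree $c$ which is semistable of weight
$w$ as a graded module. Every submodule $E\subset V$ of weight $w$ is invariant
under $G$, and the bundles $P(E)$ so obtained are all the subbundles of $P(V)$
of slope $\mu(P(V))$. In particular, $P(V)$ is stable if and only if the graded
module $V$ is.
\end{prp}

\begin{proof}
If $0\ne E\subsetneq V$ has weight $w$, then $E$ and $V/E$ are semistable of
weight $w$. By Proposition \ref{key}, $E$ is invariant under $G$, and $P(E)$ has
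the slope of $P(V)$.

Conversely, let $0\ne\EE\subsetneq P(V)$ be a subbundle of that slope, and let
$E$ be the submodule given by Lemma \ref{initial}. As $w(E)\le w$, equality holds
in that lemma and $w(E)=w$. In the present case
$\gr^j=V_j\otimes\Omega_X^j\otimes L^c$, and a subsheaf of degree zero of a
trivial bundle is constant. Hence
$\EE_j=E_j\otimes\Omega_X^j\otimes L^c$ for all $j$. The natural map
$\varphi:\EE\longrightarrow P(V/E)$ therefore satisfies
\begin{equation}\label{raise}
F^*\varphi(\EE^j)\subset\Fil^{j+1}\qquad\text{for all }j.
\end{equation}

Let $\mathcal K$ and $\mathcal I$ be the kernel and the image of $\varphi$. For a
subsheaf $\mathcal S$ of $P(V)$ or of $P(V/E)$, put
$\|\mathcal S\|=\sum_jj\rk\mathcal S_j$. Lemma \ref{initial} gives
\[
\|\EE\|=w\rk\EE,\qquad\|\mathcal K\|\le w\rk\mathcal K,\qquad
\|\mathcal I\|\le w\rk\mathcal I .
\]
The filtration of $F^*\mathcal I$ by the images of the $\EE^j$ has quotients
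$\EE_j/\mathcal K_j$. By \eqref{raise}, the image of $\EE^j$ lies in
$\mathcal I^{j+1}$. Comparing the two filtrations, we find
\[
\|\mathcal I\|\ge\|\EE\|-\|\mathcal K\|+\rk\mathcal I\ge(w+1)\rk\mathcal I .
\]
So $\mathcal I=0$. Then $\EE\subset P(E)$, and these subbundles have the same
rank, so they coincide.
\end{proof}

When $q=p$, a graded module is just a graded vector space with an operator $D_1$
of degree $-1$ such that $D_1^p=0$. It is a direct sum of graded Jordan blocks
$J(a,b)$, where $0\le b-a<p$ and $J(a,b)$ has one basis vector in each degree
$a,\ldots,b$. The non--zero submodules of $J(a,b)$ are the $J(a,b')$ with
$a\le b'\le b$. So the stable graded modules are exactly the blocks, and
$w(J(a,b))=(a+b)/2$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Refine the Harder--Narasimhan filtration of the graded module $V$ so that each
factor is broken into stable modules of its own weight. This choice does not
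involve $X$ or $L$. By Proposition \ref{jh}, the refined filtration is invariant
under $G$ and its quotients give stable bundles.

Let $q=p$. The stable quotients are then the Jordan blocks of $D_1$ on $V$. The
block $J(a,b)$ contributes a stable bundle of rank $b-a+1$ and slope
\[
\frac{(a+b)(g-1)+c\deg L}p ,
\]
where $g$ is the genus of $X$.

It remains to find the possible ranks. Let $Q$ be a representation of $G$ of
degree $c$ whose graded module is $J(a,b)$. Consider the representation
\[
I=\Omega_{A/k}^{\otimes a}\otimes_AM^{\otimes c}=A\cdot(dt)^ae^c .
\]
It is the space of sections of an equivariant line bundle on
$G/G^+=\operatorname{Spec}A$, so it is induced from the character $I/\mm I$ of
$G^+$. This character is $Q/Q^{>a}$. Frobenius reciprocity gives a $G$--linear
map $Q\longrightarrow I$ which is non--zero on the socle $Q_a$ of $J(a,b)$, and
hence injective. Its image is spanned by the $t^i(dt)^ae^c$ with
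$0\le i\le m$, where $m=b-a$.

Suppose that $1\le m\le p-3$. The vector field $t^l\partial_t$, which lies in
$\operatorname{Lie}G$, sends $t^i(dt)^ae^c$ to $(i+la)\,t^{i+l-1}(dt)^ae^c$. We
apply $t^2\partial_t$ with $i=m$ and $t^3\partial_t$ with $i=m-1$. Since $Q$ is
invariant,
\[
m+2a\equiv0,\qquad m-1+3a\equiv0\pmod p .
\]
These congruences give $m\equiv-2$, a contradiction. So $\dim Q$ is $1$, $p-1$ or
$p$.
\end{proof}

\subsection{Two instances where the conclusion fails}\label{counter}
We prove Theorem \ref{main}(iv). Take $d=1$, and let $\rho$ be the $(p+1)$--th
tensor power of the standard representation. Then
$\chi_\rho(z)/[q]=r^{p+1}[q]^p$, a polynomial of degree $p(q-1)$ all of whose
coefficients are positive. Under the hypotheses of Theorem \ref{main}, the
bundle $(F_*W)^{\otimes(p+1)}$ thus has exactly $p(q-1)+1$ Harder--Narasimhan
factors.

First, let $F_0:X_0\longrightarrow X$ and $F:X\longrightarrow X'$ be two
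consecutive relative Frobenius morphisms, each of degree $p$, between curves of
genus at least two. Let $W=F_{0*}L$ for a line bundle $L$ on $X_0$. The bundle
$W$ is stable \cite{sun}. Since $F_*W=(F\circ F_0)_*L$, the count above with
$q=p^2$ shows that $(F_*W)^{\otimes(p+1)}$ has $p(p^2-1)+1$ factors. For a
strongly semistable bundle of the same rank on $X$, the number would be
$p(p-1)+1$.

Second, let $X=\mathbb P^1$ and $W=\OO(-1)$. Both $\Omega_X$ and $W$ are strongly
semistable, being line bundles. The bundle $F_*W$ has no cohomology, so it is
$\OO(-1)^{\oplus q}$. All its tensor powers are semistable, and there is a single
factor instead of $p(q-1)+1$.

\begin{rmk}\label{nocharacter}
When $p\mid c$, the character of $\rho$ does not determine the polygon. Take
$q=p=2$ and $d=r=1$. The representations $M\otimes M$ and
$\bigwedge^2M\oplus\operatorname{Sym}^2M$ have the same character. As graded
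modules, the first is $J(0,1)\oplus J(1,2)$ and the second is
$J(1,1)\oplus J(0,1)\oplus J(2,2)$. By Theorem \ref{hn}, the associated bundles
have two and three Harder--Narasimhan factors respectively.
\end{rmk}

\end{document}
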